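# The geodesic diameter of a polygon with few holes in near-linear time, and faster general algorithms for diameter and center

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $P$ be a polygonal domain with $n$ vertices and $h$ holes, and let $d$ be its Euclidean shortest-path metric. Put $\operatorname{ecc}(s)=\max_{t\in P}d(s,t)$. The *geodesic diameter* is the maximum of $\operatorname{ecc}$, and a *geodesic center* is a point minimizing it.

For $h=0$, the diameter can be computed in linear time (Hershberger and Suri [12]). With holes, both points of a diametral pair can lie in the interior of $P$. Mitchell [16] posed the problem for domains with holes. The best known exact bounds are as follows.

* **Diameter.** Bae, Korman and Okamoto [3] obtained $O(n^{7.73})$ and $O(n^7(\log n+h))$. De Berg, Miltzow and Staals [5] improved the first bound to $O(n^{7.4+\varepsilon})$. For an arbitrary fixed $h$, the best bound was thus $O(n^7\log n)$.
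* **Center.** Wang [20] obtained $O(n^{11}\log n)$, improving the $O(n^{12+\varepsilon})$ bound of [4].

Two papers from 2026 leave these bounds unchanged. Wang [21] improves the variants with points restricted to the boundary, for example to $O(n^{4+\varepsilon})$ for the boundary-to-boundary diameter. Gao, Kisfaludi-Bak and Lidón [8] give a near-linear *approximation* scheme for the diameter.

We prove the following, where $\tilde O$ hides factors polylogarithmic in $n$.

**Theorem 1.** For $h\ge1$, the geodesic diameter and a diametral pair can be computed in $\tilde O(nh^{11}+h^{14})$ time. For fixed $h$, the time is $O(n\log^5 n)$.

**Theorem 2.** For every $h$, they can be computed in $O(n^6\log^3 n)$ time.

**Theorem 3.** For every $h$, a geodesic center can be computed in $O(n^8\log^3 n)$ time.

Theorem 1 settles the complexity of the exact diameter, up to logarithmic factors, for a constant or polylogarithmic number of holes. We do not claim that the exponents of $h$, or those in Theorems 2 and 3, are optimal.

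### Approach

We start from Wang's work on quickest visibility queries [19]. Shortest paths from a fixed source do not cross, and each meets a segment only once. Wang uses this, together with the corridor decomposition, to reduce a query to $O(h)$ simple-polygon problems. The parameter $n$ then enters only through binary searches.

We carry this idea over to two free endpoints. Between two corridors, $O(h^2)$ homotopy classes suffice, and each gives a convex simple-polygon distance function. The main new step is Lemma 3: a *maximizer of the minimum* of these functions is the unique *minimizer of the maximum* of at most five of them, on the face that contains it. It can therefore be found by binary search.

Theorems 2 and 3 handle large $h$ by a separate argument. They build on the overlays of a constant number of shortest path maps used in [3] and on the relevant vertex pairs of [5, 7].

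## 2. Conventions

All algorithms are deterministic, and we make no general position assumption. As in [3], we use a real RAM that solves semialgebraic problems of constant size and degree in constant time.

Let $V$ be the vertex set of $P$. A *bend* of a path is a point at which it is not straight. Shortest paths bend only at vertices.

The *shortest path map* $M_v$ of a point $v$ is a subdivision of $P$ with $O(n)$ straight or hyperbolic edges. It can be computed in $O(n\log n)$ time [13]. Each face has a *root* $u$ such that every $s$ in the closed face sees $u$ and satisfies $d(s,v)=|su|+d(u,v)$. A point farthest from $v$ is a vertex of $M_v$ or of $P$ [3].

## 3. Few holes: proof of Theorem 1

### 3.1 Cells and classes

We use the corridor decomposition [14, 19]. Triangulate $P$ and repeatedly delete degree-one nodes from the dual graph. Mark the $2h-2$ triangles whose remaining degree is three. If $h=1$, mark one remaining triangle.

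The diagonals of marked triangles are called *doors*. They cut $P$ into $O(h)$ *cells*. Each cell is a triangulated disk, bounded by at most three doors and at most three chains of $\partial P$, called its *sides*. A *face* of a cell is a vertex, a boundary edge (possibly a door), or the cell itself.

Let $\tilde P$ be the universal cover of $P$, with path metric $\delta$. Its lifted triangulation has a tree as its dual. The union of the triangles of a finite subtree is a geodesically convex disk, which we call a *patch*.

We use four standard facts. For (F1) and (F4) see [6, Part II]. For funnels see [10], and [11] for their use in $\tilde P$. Fact (F3) holds because the geodesics $ps$ and $qt$ must meet.

* **(F1)** $\tilde P$ is CAT(0). Geodesics are unique, and $\delta(s,t)$ is convex when $s$ and $t$ move along geodesics at constant speeds.
* **(F2)** Let $c$ be a point and $T$ a triangle. Every bend of a geodesic from $c$ to a point of $T$ is a corner of $T$ or a bend of the geodesic from $c$ to a corner of $T$. The extended edges of the funnel from $c$ to $T$ cut $T$ into a linear sequence of convex pieces. Within one piece, all geodesics to $c$ begin with a segment to the same point, the *anchor* of the piece.
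* **(F3)** If $p,q,s,t$ lie in this cyclic order on the boundary of a patch, then $\delta(p,s)+\delta(q,t)\ge\delta(p,t)+\delta(q,s)$.
* **(F4)** Let $s\ne t$ move at speeds $\lambda,\mu$, at angles $\theta,\theta'$ to the geodesic between them. The angles are measured in $\tilde P$ and capped at $\pi$. Then the one-sided derivative of $\delta(s,t)$ is $-\lambda\cos\theta-\mu\cos\theta'$.

The next lemma is a simple version of the Guibas–Hershberger structure [9] that allows self-overlapping patches.

**Lemma 1.** A patch with $O(n)$ triangles can be preprocessed in $O(n\log n)$ time for the following queries. Given two points and their triangles, return their distance, and random access to the vertices of their geodesic, in $O(\log^2n)$ time.

*Proof.* Split the patch recursively by balanced diagonals. For each splitting diagonal $ab$, compute the shortest path trees of $a$ and $b$ in the current subpatch in linear time [10, 11]. Equip the trees for level-ancestor queries.

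Given $s,t$ in different triangles, take the first splitting diagonal $ab$ that separates these triangles. A funnel from $a$ or $b$ to a triangle consists of two tree paths. By (F2), binary search therefore gives random access to the geodesics from $s$ and $t$ to $a$ and $b$.

Their edges list, in order, the breakpoints of $\delta(s,\cdot)$ and $\delta(t,\cdot)$ on $ab$. The sum of these two functions is convex. Binary search on each list, at $O(\log n)$ time per step, finds its minimizer. Concatenate the two geodesics to that point. ∎

Identify each cell with one fixed lift. For cells $A,B$, possibly equal, a *class* is a deck transformation $\gamma$. Put
$$d_\gamma(s,t)=\delta(s,\gamma t)\qquad(s\in A,\ t\in B).$$
Then $d=\min_\gamma d_\gamma$ on $A\times B$, and each $d_\gamma$ is geodesically convex. A path from $s$ to $t$ has class $\gamma$ if its lift from $s$ ends at $\gamma t$.

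The *route* of $\gamma$ is the sequence of lifted doors separating $A$ from $\gamma B$. A shortest path meets each door in a connected set, so its lift meets at most one lift of that door. Its route therefore uses distinct doors, and the cells along the route form a patch with $O(n)$ triangles. Whenever we use such a class, we apply Lemma 1 to this patch.

### 3.2 Quadratically many classes suffice

We first break ties between shortest paths. From a point inside each hole, draw an upward ray, shifted infinitesimally to the right. Give a polygonal path the weight
$$(\text{length},c_1,\dots,c_h),$$
where $c_i$ counts its crossings with ray $i$. A path is *canonical* if it has lexicographically minimum weight among paths with the same endpoints.

Canonical paths are unique. Two distinct ones would contain subpaths that together form a Jordan curve. This curve encloses a hole, since homotopic geodesics coincide. The ray of that hole crosses the curve an odd number of times, so the two subpaths have different weights. One of the paths could then be improved.

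Subpaths and reversals of canonical paths are canonical. Hence **the intersection of two canonical paths is empty or connected.**

Given $s,t$, the corridor method [14] produces in $\tilde O(n+h^2)$ time a graph with $O(n+h^2)$ straight edges that contains every shortest $s$–$t$ path. Its edges are the hourglass edges and the unobstructed common tangents of $O(h)$ convex chains. Dijkstra's algorithm with the above weights finds the canonical path in $\tilde O(nh+h^3)$ time, or $O(n\log n)$ time for fixed $h$. Walking along the path through the triangulation gives its class.

We use a theorem of Przytycki [18, Theorem 1.2]. On a punctured oriented surface with Euler characteristic $\chi<0$, a family of essential simple arcs that are pairwise non-homotopic and pairwise intersect at most once has size at most $2|\chi|(|\chi|+1)$. Przytycki's bounds are also used to count shortest-path types in [8].

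**Lemma 2.** The canonical paths from $A$ to $B$ have $O(h^2)$ classes.

*Proof.* There are $O(1)$ routes with at most one door. For the other routes, fix the first door $e$ and the last door $e'\ne e$. There are at most nine choices.

From each canonical path take a minimal subpath joining $e$ to $e'$. Lift it so that it starts on the door of $A$. The lift of $e'$ on which it ends determines the class.

On the sphere, remove one point from each of the $h+1$ components of the complement of $P$. Also collapse each component of $e\cup e'$ to a puncture. The result is a sphere with $h+2$ or $h+3$ punctures, and the subpaths become simple arcs on it.

Suppose two oriented arcs are homotopic. The sphere minus the first $h+1$ points retracts onto $P$, so the subpaths are homotopic in $P$ with their ends sliding on $e\cup e'$. The components of $e\cup e'$ are contractible, so the two paths have the same class. Inessential or one-point arcs occur only when $e$ and $e'$ share an endpoint, and they account for one class.

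Any two subpaths have empty or connected intersection, so they can be perturbed to cross at most once. Hyperbolic geodesic representatives achieve this for all pairs simultaneously. Przytycki's theorem, with a factor of two for orientation, gives the bound. ∎

### 3.3 Turning the maximum into a minimum

**Lemma 3.** Let $\Gamma$ be a finite nonempty set of classes, and let $x=(s,t)$ maximize $f=\min_{\gamma\in\Gamma}d_\gamma$ on $A\times B$. Let $X,Y$ be the smallest faces containing $s,t$, and suppose $k=\dim X+\dim Y\ge1$. Then there is $\Gamma'\subseteq\Gamma$ with $|\Gamma'|\le\max(k+1,4)$ such that:

1. $x$ is the unique minimizer of $\max_{\gamma\in\Gamma'}d_\gamma$ on $X\times Y$;
2. for some $\gamma,\gamma'\in\Gamma'$, the difference $d_\gamma-d_{\gamma'}$ takes both signs on $X\times Y$.

The local analysis resembles the path counting of [3]. Conclusion 1 is what makes it algorithmic.

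*Proof.* Put $D=f(x)$, and call $\gamma$ *active* if $d_\gamma(x)=D$.

The function $f$ is at least the Euclidean distance everywhere. If an active geodesic were straight, $x$ would maximize the Euclidean distance on $A\times B$, which forces $k=0$. So every active geodesic has a first bend $u$ and a last bend $v$. Define
$$\ell_\gamma(s',t')=|s'u|+\delta(u,v)+|vt'|.$$
At a bend, the angle inside $\tilde P$ exceeds $\pi$, so nearby geodesics still pass through $u$ and $v$. Hence $d_\gamma\ge\ell_\gamma$ near $x$, with equality at $x$. In particular, $x$ is a local maximum on $A\times B$ of the minimum of the active $\ell_\gamma$.

The function $\ell_\gamma$ is convex, and its gradient at $x$ is a pair $(a_\gamma,b_\gamma)$ of unit vectors. If $\ell_\gamma$ is constant on a segment, both of its distance terms are affine there. This gives:

> $(*)$ If $\ell_\gamma$ is constant on a segment from $x$ in direction $z$, then $z$ is a multiple of $(a_\gamma,-b_\gamma)$.

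Let $L$ be the $k$-dimensional direction space of $X\times Y$. Let $g_\gamma$ be the projection of $(a_\gamma,b_\gamma)$ onto $L$.

*Claim. For every nonzero $z=(z_s,z_t)\in L$, some active $\gamma$ has $\langle g_\gamma,z\rangle<0$.*

Suppose not, and let $x'=x+\varepsilon z$ for a small $\varepsilon>0$. By convexity, each active $\ell_\gamma$ either exceeds $D$ at $x'$ or is constant on $xx'$. Local maximality forces some to be constant. By $(*)$, we have $z_s\neq0$, and the first bends of all the constant ones lie on the line through $s$ in direction $z_s$.

Move the first point of $x'$ slightly into $A$, perpendicular to this line. This is possible because $X$ is either the cell or an edge parallel to $z_s$. Now every active $\ell_\gamma$ exceeds $D$. This contradiction proves the claim.

By the claim, $0$ lies in the convex hull of the nonzero $g_\gamma$. Carathéodory's theorem gives a set $\Gamma'$ of at most $k+1$ active classes with
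$$g_\gamma\ne0,\qquad \lambda_\gamma>0,\qquad \sum_{\gamma\in\Gamma'}\lambda_\gamma g_\gamma=0.$$

Suppose a nearby point $x+z\ne x$ of $X\times Y$ has $d_\gamma\le D$ for all $\gamma\in\Gamma'$. Then
$$D\ge\ell_\gamma(x+z)\ge D+\langle g_\gamma,z\rangle.$$
The positive dependence forces all these inner products to vanish. So every $\ell_\gamma$ with $\gamma\in\Gamma'$ is constant on the segment. By $(*)$, their gradients all equal $\pm(a,b)$ for one pair $(a,b)$, and $z$ is parallel to $z_0=(a,-b)$.

In this case replace $\Gamma'$ by four classes. Keep two members with opposite gradients. Add two active classes whose inner products with $z_0$ are positive and negative, respectively; these exist by the claim. By the preceding argument, the first two exclude every direction except $\pm z_0$. The last two exclude $\pm z_0$.

In either case, $x$ is a strict local minimizer of $\max_{\Gamma'}d_\gamma$ on $X\times Y$. Geodesic convexity makes it the unique global minimizer.

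Finally, two members of $\Gamma'$ have different vectors $g_\gamma$. Their difference vanishes at $x$ and, by (F4), has a nonzero derivative there. It therefore takes both signs. ∎

### 3.4 Solving the convex problems

**Lemma 4.** Given at most five preprocessed classes and faces $X,Y$, a minimizer of $F=\max d_\gamma$ on $X\times Y$ can be found in $O(\log^{k+2}n)$ time, where $k=\dim X+\dim Y$.

*Proof.* We use nested chord searches, in the spirit of [17], and induct on $k$. We allow each of $X,Y$ to be a cell or a convex polygon of constant size inside a known triangle. Such a polygon may be a segment or a point. The case $k=0$ is trivial.

*Side test.* Let $C$ be a diagonal of $X$ if $X$ is a cell. Otherwise, let $C$ be the intersection of $X$ with a line that splits it. Recursively find a minimizer $y$ on $C\times Y$. If $F(y)=0$, we are done.

Otherwise, Lemma 1 and (F4) give all directional derivatives of $F$ at $y$ by a formula of constant size. If no feasible direction in $X\times Y$ decreases $F$, then $y$ is a minimizer by convexity. If some direction does, the set $\{F<F(y)\}$ is nonempty, convex and disjoint from $C\times Y$. It therefore lies on the side of $C$ into which that direction points, and so do all minimizers. The same test applies to $Y$.

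*Step 1.* If $X$ is a cell, reduce it to a triangle using $O(\log n)$ side tests on precomputed balanced diagonals. Do the same for $Y$. Let $T,T'$ be the triangles now containing $X,Y$.

*Step 2.* For each $\gamma$ and each corner $c$ of $\gamma T'$, use side tests to binary search the pieces of $T$ given by (F2). Shrink $X$ so that it lies in one piece, with anchor $u_c$. Likewise, for each corner $c'$ of $T$, shrink $Y$ so that $\gamma Y$ lies in one piece, with anchor $v_{c'}$. This takes $O(\log n)$ tests in total, and $X,Y$ keep constant size.

*Step 3.* Let $(s,t)\in X\times Y$, and suppose the geodesic from $s$ to $\gamma t$ has a first bend $u$. By (F2), $u$ is the first bend or the endpoint of the geodesic from $s$ to some corner $c$. So $u_c$ lies on the segment $su$. The same holds at the other end. Thus $d_\gamma(s,t)$ equals either $|st|$ or one of the $O(1)$ expressions
$$|su_c|+\delta(u_c,v_{c'})+|v_{c'}t|.$$

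Decompose $X\times Y$ into $O(1)$ connected semialgebraic sets on which all pairwise differences of these expressions, over all $\gamma$, have constant sign. Since $F$ is continuous, it equals one fixed expression on each set, and one evaluation identifies that expression. Minimizing $F$ is now a problem of constant size.

The running time satisfies $T_k=O(\log n)\,(T_{k-1}+\log^2n)$, which gives the bound. ∎

### 3.5 Both points on the boundary

There can be $\Theta(n^2)$ pairs of boundary edges, so we cannot try them all.

Let $\alpha,\beta$ be subchains of sides of $A,B$ that share no edge of $P$, and let $N$ be their total number of edges. Recursively halve both chains, leaving single edges intact. This gives a quadtree of *blocks* in $\alpha\times\beta$, whose leaves are products of two edges. A pair $\gamma,\gamma'$ *splits* a block if $d_\gamma-d_{\gamma'}$ takes both signs on it.

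**Lemma 5.**

1. The extremes of $d_\gamma-d_{\gamma'}$ on a block are attained at its corners. A given pair splits $O(2^j)$ blocks of depth $j$, and hence $O(N)$ leaves.
2. A single $d_\gamma$ can be maximized on a block of depth $j$ with $O(1+N/2^j)$ evaluations.

*Proof.* (1) The arcs $\alpha,\gamma\beta,\gamma'\beta$ have disjoint interiors and lie on the boundary of a common patch. Apply (F3) to two points $s,s'\in\alpha$ and the points $\gamma t,\gamma't$. This shows that $d_\gamma-d_{\gamma'}$ is monotone in $s$, in a direction independent of $t$. Since $d_\gamma(s,t)=\delta(\gamma^{-1}s,t)$, the difference is likewise monotone in $t$. So its extremes are at corners.

Orient the chains so that the difference is nondecreasing in both variables. If a block is split, the difference is positive on every block strictly above and to its right. Hence each diagonal of the depth-$j$ grid contains at most one split block.

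(2) By convexity on each leaf, the maximum is attained at a pair of vertices. By (F3), the matrix of vertex distances is inverse Monge for a suitable order. Matrix searching [1] finds its maximum with linearly many evaluations, as in [12]. ∎

### 3.6 The algorithm

Fix cells $A,B$ with $N$ triangles in total. Form the $O(1)$ pairs consisting of a side of $A$ and a side of $B$. If a side is paired with itself, split it at its middle vertex, pair the two halves in both orders, and recurse within each half. This gives edge-disjoint *chain pairs* of total size $O(N\log N)$. They cover all products of sides except the squares $e\times e$ of single edges.

Call a pair of faces *special* if one of them is a cell, a door or a door endpoint, or if both are faces of the same boundary edge. There are $O(N)$ special pairs.

**Maximizing $f=\min_{\gamma\in\Gamma}d_\gamma$.** Generate the following candidates and take the best.

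1. For each $\Gamma'\subseteq\Gamma$ of size at most five, apply Lemma 4 on $A\times B$.
2. For each $\Gamma'$ of size at most four, apply Lemma 4 on every special pair.
3. For each $\Gamma'$ of size at most four, consider every leaf $e\times e'$ of a chain pair that is split by two members of $\Gamma'$. Apply Lemma 4 on all pairs of faces of $e$ and $e'$.
4. On each maximal block split by no pair from $\Gamma$, one class is minimal throughout, and the corners identify it. Maximize this class by Lemma 5.

To prove correctness, let $x,X,Y,k$ be as in Lemma 3, now allowing $k=0$. If $k=4$, then $x$ is a candidate of type 1. If $k\le3$ and $(X,Y)$ is special, it is a candidate of type 2.

Otherwise, $X\times Y$ lies in a leaf of a chain pair. If no pair splits that leaf, some candidate of type 4 is at least as good as $x$. If the leaf is split, $x$ is a candidate of type 3. This is immediate for $k=0$, and for $k\ge1$ it follows from the two parts of Lemma 3.

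**Finding the classes.** Start with $\Gamma$ containing the class of any one canonical path from $A$ to $B$. Repeat the following round.

* Compute a maximizer $x$ of $f$, and compute the canonical path between its two points.
* If $d(x)=f(x)$, stop. Since $d\le f\le f(x)$ everywhere, $x$ maximizes $d$ on $A\times B$.
* Otherwise, the class of this path is not in $\Gamma$. Add it.

By Lemma 2, there are at most $m=O(h^2)$ rounds.

**Running time.** Candidates of types 1–3 depend only on $\Gamma'$. Over all rounds there are $\tilde O(m^5+m^4N)$ of them. Each is computed once and evaluated once per class.

For type 4, one round examines $O(m^22^j)$ blocks at depth $j$ of each quadtree. By Lemma 5, this takes $\tilde O(m^4N)$ time per round. The total for the pair $A,B$ is therefore $\tilde O(m^6+m^5N)$.

There are $O(h^2)$ pairs of cells, and their values of $N$ sum to $O(nh)$. This gives $\tilde O(h^{14}+nh^{11})$. The $O(h^4)$ canonical-path computations and applications of Lemma 1 fit within this bound.

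For fixed $h$, the dominant costs are $O(n)$ calls to Lemma 4 with $k\le3$ and $O(n\log n)$ calls with $k\le2$. These take $O(n\log^5n)$ time. Theorem 1 follows. ∎

## 4. Any number of holes: proof of Theorem 2

### 4.1 Two tools

*Visibility queries.* After $O(n^3\log n)$ preprocessing, we can test whether two points see each other in $O(\log n)$ time. Locate their line in the dual arrangement of $V$. For each face of that arrangement, of any dimension, store the ordered components of the line's intersection with $P$, and search this list.

While $s,t$ move continuously in $P$, their visibility cannot change unless the orientation of some triple $(s,t,w)$ with $w\in V$ changes.

*Parametric search* [15]. Suppose an algorithm decides whether $D\le D^*$ in time $T=n^{O(1)}$. Suppose it uses $D$ only in constant-size semialgebraic tests, arranged in $O(\log n)$ batches of independent tests. Sorting has this form [2]. Then $D^*$ can be computed in $O(T\log^2n)$ time, as follows.

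Maintain $a\le D^*<b$ and simulate the algorithm for an unspecified $D\in(a,b)$. Each test has $O(1)$ critical values of $D$. For each batch, binary search among these values with $O(\log n)$ actual decisions, until none lies in $(a,b)$. At the end, the run is the same for all $D\in(a,b)$, so $D^*=a$.

### 4.2 Reduction to curves

Compute $M_v$ for all $v\in V$. Let $D_0$ be the largest eccentricity of a vertex of $P$ or of any of these maps. It can be computed in $O(n^3\log n)$ time, and it is at least the Euclidean diameter of $P$.

It remains to decide, for $D>D_0$, whether some pair has $d(s,t)\ge D$. In such a pair, $s$ does not see $t$, and neither point is a vertex of $P$ or of a map.

Let $R(u,v)$ be the union of the closed faces of $M_v$ with root $u$. For $p=(u,v)\in V^2$, put
$$\ell_p(s,t)=|su|+d(u,v)+|vt|,\qquad \Omega_p=R(u,v)\times R(v,u).$$

**Lemma 6.** If $s$ does not see $t$, then some $p$ satisfies $(s,t)\in\Omega_p$ and $d(s,t)=\ell_p(s,t)$.

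*Proof.* The hypothesis is an open condition and the conclusion is a closed one, so it suffices to treat a dense set of pairs. Assume that for each $v$, the numbers $|su|+d(u,v)$ with $u\in V$ are distinct, and assume the same for $t$.

Let $u,v$ be the first and last bends of a shortest path. Then $d(s,v)=|su|+d(u,v)$, so the root of $s$ in $M_v$ must be $u$. Symmetrically, $t\in R(v,u)$. ∎

We use two kinds of *constraints*.

* A *path constraint* is an equation $\ell_{(u,v)}=D$. Its domain consists of the pairs in $\Omega_{(u,v)}$ for which $s$ is not a vertex of $M_v$ and $t$ is not a vertex of $M_u$.
* An *edge constraint* places $s$, or $t$, on the line of an edge of $P$. Its domain requires that point to lie in the open edge.

A *triple* $\tau$ consists of three constraints, with at most one edge constraint for each of $s$ and $t$. The intersection of their domains is a product $S_\tau\times T_\tau$ that does not depend on $D$.

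Let $C_\tau\subset\mathbb R^4$ be the set where the three equations hold, are differentiable, and have independent gradients. It is a semialgebraic curve of constant complexity.

**Lemma 7.** If the diameter is at least $D>D_0$, then some set $C_\tau\cap(S_\tau\times T_\tau)$ contains a pair with $d\ge D$.

*Proof.* Let $x$ maximize $|s|^2+|t|^2$ on the compact set $K=\{d\ge D\}$. Consider all constraints that hold at $x$ and contain $x$ in their domains. Suppose some $z\ne0$ is orthogonal to all their gradients.

For small $\varepsilon$, both points $x'=x\pm\varepsilon z$ lie in $P\times P$. By Lemma 6 and the closedness of the sets $\Omega_p$, we have $d(x')=\ell_p(x')$ for some $p$ with $x\in\Omega_p$. For this $p$, we have $\ell_p(x)\ge d(x)\ge D$.

If $\ell_p(x)>D$, then $\ell_p(x')>D$ by continuity. If $\ell_p(x)=D$, then $\ell_p(x')\ge D$ by convexity and the choice of $z$. So both points $x'$ lie in $K$, contradicting the strict convexity of $|s|^2+|t|^2$.

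The gradients therefore span $\mathbb R^4$. Choose three independent ones. ∎

### 4.3 Searching the curves

The domain $\Omega_p$ restricts both endpoints. This lets us subdivide for $s$ and for $t$ separately. Along a curve, the sizes of the two subdivisions add rather than multiply.

**Lemma 8.** For every triple $\tau$ with nonempty domain and every $w\in V$, we can partition $S_\tau$ and $T_\tau$ into constant-complexity pieces, each lying in a known closed face of $M_w$. The total number of pieces is $O(n^6)$, and they can be computed in $O(n^6\log n)$ time. There are $O(n^5)$ such triples.

*Proof.* By symmetry it suffices to treat $S_\tau$. Let $(u_i,v_i)$ be the path constraints of $\tau$. Enumerate the vertices $v_i$, the vertex $w$, and the edge constraining $t$ if there is one. These are at most four objects, so there are $O(n^4)$ choices.

For each choice, overlay the maps $M_{v_i}$ and $M_w$. Refine the overlay into $O(n^2)$ relatively open pieces of constant complexity and of dimension 0, 1 or 2. Discard the vertices of the maps $M_{v_i}$.

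Each remaining piece lies in at most two closed faces of each $M_{v_i}$ and in at most one open edge of $P$. It therefore belongs to $S_\tau$ for only $O(1)$ triples with the enumerated data. Assign it to those triples.

Every triple with nonempty domain receives at least one piece for each $w$, which gives the last claim. ∎

For $D>D_0$, we have $d(s,t)\ge D$ exactly when $s$ does not see $t$ and
$$d(s,w)+d(w,t)\ge D\quad\text{for all }w\in V.\tag{1}$$

Split each $C_\tau$ into $O(1)$ points and arcs that are strictly monotone in some coordinate. Each piece from Lemma 8 determines $O(1)$ intervals on these arcs.

For each $w$, merge the intervals coming from $S_\tau$ with those coming from $T_\tau$. On each common interval, the left side of (1) has a fixed formula, so the inequality holds on $O(1)$ subintervals.

Sort the endpoints of these subintervals over all $w$, together with the $O(n)$ points where an orientation $(s,t,w)$ changes. A scan finds the elementary intervals and points on which all $n$ inequalities hold. One visibility query settles each of them.

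By Lemma 7, this decides whether the diameter is at least $D$, and it returns a witness pair if so. By Lemma 8, it takes $O(n^6\log n)$ time.

The work depending on $D$ consists of independent constant-size computations, a constant number of sorting stages, and independent visibility queries. Parametric search therefore gives the diameter in $O(n^6\log^3n)$ time. A diametral pair comes from one more decision, or from the computation of $D_0$. ∎

## 5. The center: proof of Theorem 3

For $D>0$, we decide whether the relatively open set $G=\{s\in P:\operatorname{ecc}(s)<D\}$ is nonempty.

### 5.1 Witnesses

Consider the following $2n+1$ functions:

* $\varphi_w(s,t)=d(s,w)+|wt|-D$ for each $w\in V$;
* $\varphi_0(s,t)=|st|-D$;
* for each edge $e$, a nonzero affine function $\varphi_e(t)$ vanishing on $e$.

For $t\in P$, the value $d(s,t)-D$ is the minimum of those $\varphi_w$ and $\varphi_0$ whose center ($w$ or $s$) is visible from $t$. For fixed $s$, each zero set is a line or a possibly degenerate circle.

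A *witness* $\kappa$ defines a point $t_\kappa(s)$ in one of two ways.

* $\kappa$ is a vertex of $P$, and $t_\kappa(s)$ is that vertex.
* $\kappa$ is a pair of indices together with a sign. Then $t_\kappa(s)$ is the common zero of the two functions at which their $t$-gradients have a nonzero determinant of that sign.

In the second case there is at most one such point. It is defined for an open set of points $s$ and depends continuously on $s$. There are $O(n^2)$ witnesses.

Say that $\kappa$ *rejects* $s$ if $t_\kappa(s)$ is defined, lies in $P$, and satisfies $d(s,t_\kappa(s))\ge D$.

**Lemma 9.** We have $\operatorname{ecc}(s)\ge D$ if and only if some witness rejects $s$.

*Proof.* Sufficiency is clear. For necessity, let $t$ maximize $|t|^2$ on $\{t\in P:d(s,t)\ge D\}$. If $t$ is a vertex, we are done.

Otherwise, suppose the $t$-gradients of the functions vanishing at $t$ are all orthogonal to some $z\ne0$. At each point $t\pm\varepsilon z$, the value $d-D$ is given by a function that is nonnegative at $t$. As in Lemma 7, continuity and convexity show that both points lie in $P$ at distance at least $D$ from $s$. This contradicts the choice of $t$. So two of the gradients are independent, and they define a witness. ∎

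**Lemma 10.** Let $U\subseteq P$ be connected. Suppose $t_\kappa$ is defined on $U$ and every $\varphi_i(s,t_\kappa(s))$ has constant sign there. Then $\kappa$ rejects either all points of $U$ or none.

*Proof.* The signs of the edge functions determine whether $t_\kappa(s)\in P$. Suppose it is in $P$. The continuous function $g(s)=d(s,t_\kappa(s))-D$ always equals one of the functions $\varphi_i(s,t_\kappa(s))$.

Each of the sets $\{g<0\}$, $\{g=0\}$ and $\{g>0\}$ is therefore a finite union of relatively closed sets $\{g=\varphi_i\}$. These three sets partition the connected set $U$, so one of them is all of $U$. ∎

### 5.2 The decision procedure

Overlay all maps $M_v$ and refine the result into $O(n^4)$ open trapezoids $\sigma$, possibly with curved sides. On each trapezoid, every $d(s,v)$ has a fixed formula $|su|+d(u,v)$.

A witness $\kappa$ and an index $i$ involve at most three such formulas. Extend those formulas to the whole plane. The domain of $t_\kappa$ and the sign sets of $\varphi_i(s,t_\kappa(s))$ then have constant complexity. Their boundaries consist of $O(1)$ monotone arcs and points, which we assign to $\kappa$. Each trapezoid thus has $O(n)$ arcs per witness and $O(n^3)$ arcs in total.

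Call two arcs *compatible* if they arise for a common trapezoid. Two arcs involve at most six indices, and the overlay of at most six maps has $O(n^2)$ faces. So there are only $O(n^8)$ compatible pairs over all trapezoids. A superset of this size can be listed from these small overlays. Likewise, only $O(n^6)$ compatible pairs belong to the same witness, since they involve at most four indices.

Each pair has $O(1)$ *events*: arc endpoints, isolated intersections, and ends of overlaps. Each event lies in at most one open trapezoid. Clipping the arcs to their trapezoids adds $O(n^7)$ endpoints. We can therefore proceed in two steps.

1. For each $\sigma$ and $\kappa$, build the arrangement of the arcs of $\kappa$ inside $\sigma$. These arrangements have total size $O(n^7)$. By Lemma 10, rejection by $\kappa$ is constant on each open face. Test one sample point per face, using $O(n)$ visibility queries.
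2. For each $\sigma$, build the arrangement of all its arcs. These arrangements have total size $O(n^8)$, even when overlapping arcs are counted with multiplicity. Traverse the faces while maintaining the number of rejecting witnesses. Crossing an edge affects only the witnesses whose arcs contain that edge.

Since $G$ is relatively open, Lemma 9 shows that $G$ is nonempty exactly when some open face has count zero. The total time is $O(n^8\log n)$.

### 5.3 Optimization

For all listed pairs of arcs, and all pairs of an arc and a side of its trapezoid, compute the events and the vertical order between events. These computations are independent. After the events have been sorted lexicographically, the plane sweeps that build the arrangements need no further tests involving $D$.

Each sample point is described by $O(1)$ arcs and events, and the visibility queries are independent. Parametric search therefore computes $r=\min_s\operatorname{ecc}(s)$ in $O(n^8\log^3n)$ time.

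The final simulated run is valid on an interval $(r,b)$. It supplies a sample point $s(D)$ with $\operatorname{ecc}(s(D))<D$, as a bounded semialgebraic function of constant complexity. Its limit as $D\downarrow r$ exists and can be computed in constant time. By continuity of $\operatorname{ecc}$, this limit is a geodesic center. ∎

## References

1. A. Aggarwal, M. Klawe, S. Moran, P. Shor, R. Wilber. Geometric applications of a matrix-searching algorithm. *Algorithmica*, 1987.
2. M. Ajtai, J. Komlós, E. Szemerédi. Sorting in $c\log n$ parallel steps. *Combinatorica*, 1983.
3. S. W. Bae, M. Korman, Y. Okamoto. The geodesic diameter of polygonal domains. *Discrete Comput. Geom.*, 2013. arXiv:1001.0695.
4. S. W. Bae, M. Korman, Y. Okamoto. Computing the geodesic centers of a polygonal domain. arXiv:1509.07214.
5. S. de Berg, T. Miltzow, F. Staals. Towards space efficient two-point shortest path queries in a polygonal domain. SoCG 2024. arXiv:2303.00666.
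6. M. Bridson, A. Haefliger. *Metric Spaces of Non-Positive Curvature*. Springer, 1999.
7. Y.-J. Chiang, J. Mitchell. Two-point Euclidean shortest path queries in the plane. SODA 1999.
8. Y. Gao, S. Kisfaludi-Bak, R. Lidón. Computing the geodesic diameter of portalgons. arXiv:2612.09844.
9. L. Guibas, J. Hershberger. Optimal shortest path queries in a simple polygon. *J. Comput. Syst. Sci.*, 1989.
10. L. Guibas, J. Hershberger, D. Leven, M. Sharir, R. Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. *Algorithmica*, 1987.
11. J. Hershberger, J. Snoeyink. Computing minimum length paths of a given homotopy class. *Comput. Geom.*, 1994.
12. J. Hershberger, S. Suri. Matrix searching with the shortest-path metric. *SIAM J. Comput.*, 1997.
13. J. Hershberger, S. Suri. An optimal algorithm for Euclidean shortest paths in the plane. *SIAM J. Comput.*, 1999.
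14. S. Kapoor, S. Maheshwari, J. Mitchell. An efficient algorithm for Euclidean shortest paths among polygonal obstacles in the plane. *Discrete Comput. Geom.*, 1997.
15. N. Megiddo. Applying parallel computation algorithms in the design of serial algorithms. *J. ACM*, 1983.
16. J. Mitchell. Shortest paths and networks. In *Handbook of Discrete and Computational Geometry*, 2nd ed., 2004.
17. R. Pollack, M. Sharir, G. Rote. Computing the geodesic center of a simple polygon. *Discrete Comput. Geom.*, 1989.
18. P. Przytycki. Arcs intersecting at most once. *Geom. Funct. Anal.*, 2015. arXiv:1402.1570.
19. H. Wang. Quickest visibility queries in polygonal domains. arXiv:1703.03048.
20. H. Wang. On the geodesic centers of polygonal domains. ESA 2016. arXiv:1607.05824.
21. H. Wang. Shortest path map equivalence decompositions and applications. ESA 2026. arXiv:2607.03416.
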